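# Packing Dimension, Gales, and Variation Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Athreya, Hitchcock, Lutz, and Mayordomo (2002) proved that the packing dimension of a set of binary sequences is the infimum of those $s$ for which some $s$-gale succeeds strongly on the set. Their proof converts packing dimension into modified box dimension and then adds up gales built separately for each length.

We give a shorter proof that starts from the definitions and uses no outside result. Regard cylinders as dyadic intervals, and record the supremum of the weights of the packings that lie to the left of each point. This is a nondecreasing function, and its increments are the required gale. The construction loses nothing in the exponent, so it also yields an exact formula for packing measure in terms of gales.

## 1 Introduction

Lutz [7] showed that Hausdorff dimension in Cantor space can be expressed through betting strategies called gales. Athreya, Hitchcock, Lutz, and Mayordomo [1] did the same for the packing dimension of Tricot [12] and Sullivan [10]. The main result of [1] (Theorem 4.4 in the arXiv version) states that, for every set $X$ of binary sequences,

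$$\dim_{\mathrm P}(X)=\inf\{s\ge 0\mid \text{some $s$-gale succeeds strongly on } X\}. \tag{1.1}$$

The effective strong dimensions are all obtained by restricting the gales in (1.1).

The substantial half of (1.1) is the construction of a gale. In [1] this takes three steps.

1. Tricot's theorem that packing dimension equals modified upper box dimension is invoked. It splits $X$ into pieces that have few prefixes of each length.
2. For each piece and each large length, a gale is built that aims at the prefixes of that length. An intermediate exponent makes the sum over lengths converge.
3. The resulting gales are normalized and summed over the pieces.

The closest related arguments that we know follow the same route. A gale is a rescaled measure, so this half of (1.1) is a relative of the anti-Frostman lemmas of Tricot [12] and Cutler [3]. Falconer, Fraser, and Käenmäki [5] prove such a lemma by decomposing the set according to box dimension and summing point masses over all scales. The point-to-set principle for packing dimension, as proved in [8], and Miyabe's recent coding characterization [9] also pass through modified box dimension. One can write Tricot's argument into any of these proofs, but the counting of prefixes, the intermediate exponent, and the sum over scales all remain.

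The proof given here removes all three. Let $F(x)$ be the supremum of the weights of the packings to the left of $x$, added over the pieces that the definition of packing measure supplies. The increments of $F$ over dyadic intervals are additive, so they define a gale. A cylinder that meets a piece can be appended to any packing of that piece on its left, so the increments are large. These two observations are the entire construction (Lemma 4.2), and they handle all lengths at once.

The other half of (1.1) is a short estimate. For it we keep the decomposition used in [1] and bound packing sums directly, as in the easy half of Tricot's theorem. That part is a streamlining of the known argument.

The devices behind the construction are classical. The function $F$ is modeled on Jordan's variation function [6], whose increments dominate the quantity being summed. Meinershagen and Edgar recognized packing measure as a variation in the sense of Henstock and Thomson (see [4]). The correspondence between nondecreasing functions and martingales is also standard (see [2]). Our contribution is to use these devices in place of box counting to prove (1.1).

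The proof of (1.1) is complete at the end of Section 4. Section 5 records a by-product: an $s$-gale can succeed strongly on $X$ exactly when $X$ has $s$-dimensional packing measure zero.

## 2 Preliminaries

Our notation follows [1]. Strings are finite and binary, $\lambda$ is the empty string, and $|w|$ is the length of $w$. The space of infinite binary sequences is $\mathbf C$. For $S\in\mathbf C$, the first $n$ bits of $S$ form the string $S[0..n-1]$. The symbol $\sqsubseteq$ denotes the prefix relation, and $\mathbf C_w=\{S\in \mathbf C\mid w\sqsubseteq S\}$. A *prefix set* is a set of strings in which no member is a proper prefix of another. We take $\inf\emptyset=\infty$.

Each string $w$ names a dyadic interval $I_w=[l(w),r(w))$. Here $I_\lambda=[0,1)$, and $I_{w0}$ and $I_{w1}$ are the left and right halves of $I_w$. Thus

$$l(w0)=l(w),\qquad r(w0)=l(w1),\qquad r(w1)=r(w). \tag{2.1}$$

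Since $u\sqsubseteq w$ implies $I_w\subseteq I_u$, neither of two strings with disjoint intervals is a prefix of the other.

## 3 Packing Dimension

This section recalls the definition of packing dimension in the form used in [1].

Let $X\subseteq\mathbf C$, $s\in[0,\infty)$, and $k\in\mathbb N$. The *$s$-weight* of a set $A$ of strings is

$$\|A\|_s=\sum_{w\in A}2^{-s|w|}.$$

Let $\mathcal B_k(X)$ consist of the prefix sets $A$ in which every $w\in A$ satisfies $|w|\ge k$ and $\mathbf C_w\cap X\neq\emptyset$. Such sets, including the empty one, are *packings* of $X$. Put

$$P^s_k(X)=\sup_{A\in\mathcal B_k(X)}\|A\|_s,\qquad P^s_\infty(X)=\lim_{k\to\infty}P^s_k(X).$$

The limit exists in $[0,\infty]$ because $P^s_k(X)$ is nonincreasing in $k$.

**Definition.** *The $s$-dimensional* packing measure *and the* packing dimension *of $X$ are*

$$P^s(X)=\inf\left\{\sum_{i=0}^\infty P^s_\infty(X_i)\;\middle|\;X\subseteq\bigcup_{i=0}^\infty X_i\right\},\qquad \dim_{\mathrm P}(X)=\inf\{s\ge0\mid P^s(X)=0\}.$$

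## 4 The Gale Characterization

This section states and proves the theorem.

**Definition.** *Let $s\in[0,\infty)$ and $d:\{0,1\}^*\to[0,\infty)$.*

1. *We call $d$ an* $s$-supergale *if $d(w0)+d(w1)\le 2^s d(w)$ for every $w$, and an* $s$-gale *if equality always holds.*
2. *We say that $d$* succeeds strongly *on $X\subseteq\mathbf C$ if $d(S[0..n-1])\to\infty$ for every $S\in X$.*

**Notation.** Write $\mathcal G^{\mathrm{str}}(X)$ for the set of $s$ such that some $s$-gale succeeds strongly on $X$. Write $\widehat{\mathcal G}^{\mathrm{str}}(X)$ for the corresponding set defined with supergales.

**Theorem 4.1.** (Athreya, Hitchcock, Lutz, and Mayordomo [1]) *Every $X\subseteq\mathbf C$ satisfies*

$$\dim_{\mathrm P}(X)=\inf\mathcal G^{\mathrm{str}}(X)=\inf\widehat{\mathcal G}^{\mathrm{str}}(X).$$

The gale comes from the next lemma.

**Lemma 4.2.** *If $P^s(X)<c<\infty$, then there is an $s$-gale $d$ with $d(\lambda)<c$ such that each $S\in X$ satisfies $d(S[0..n-1])\ge1$ for all large $n$.*

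*Proof.* Choose sets $X_i$ covering $X$ with $\sum_i P^s_\infty(X_i)<c$. Then choose integers $k_i$ so large that $\sum_i P^s_{k_i}(X_i)<c$. For $x\in[0,1]$, define

$$F_i(x)=\sup\bigl\{\|A\|_s\bigm| A\in\mathcal B_{k_i}(X_i)\text{ and }I_u\subseteq[0,x)\text{ for all }u\in A\bigr\},$$

and let $F=\sum_i F_i$. Each $F_i$ is nondecreasing, and $0\le F<c$. By (2.1),

$$d(w)=2^{s|w|}\bigl[F(r(w))-F(l(w))\bigr]$$

is an $s$-gale, and $d(\lambda)\le F(1)<c$.

Let $w$ be a prefix of some $S\in X_i$, with $|w|\ge k_i$. If $A$ is a packing allowed in the supremum $F_i(l(w))$, then all its intervals lie to the left of $I_w$. Hence $w\notin A$, and $A\cup\{w\}$ is a packing allowed in $F_i(r(w))$. Therefore

$$F_i(r(w))\ge F_i(l(w))+2^{-s|w|}.$$

The other summands of $F$ are nondecreasing, so $d(w)\ge1$. $\square$

*Proof of Theorem 4.1.* Gales are supergales, so it is enough to prove that $\inf\mathcal G^{\mathrm{str}}(X)\le\dim_{\mathrm P}(X)\le\inf\widehat{\mathcal G}^{\mathrm{str}}(X)$.

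For the first inequality, suppose that $P^s(X)=0$ and $t>s$. Take $d$ from Lemma 4.2. Then $w\mapsto 2^{(t-s)|w|}d(w)$ is a $t$-gale that succeeds strongly on $X$.

For the second, suppose that an $s$-supergale $d$ succeeds strongly on $X$, and let $t>s$. The sets

$$X_i=\{S\in\mathbf C\mid d(S[0..n-1])\ge1\text{ for all }n\ge i\}$$

cover $X$. When $k\ge i$, every string $w$ in a packing from $\mathcal B_k(X_i)$ has $d(w)\ge1$. Also, $\sum_{|w|=n}d(w)\le2^{sn}d(\lambda)$ by induction on $n$. Hence

$$P^t_k(X_i)\le\sum_{|w|\ge k}2^{-t|w|}d(w)\le d(\lambda)\sum_{n\ge k}2^{(s-t)n},$$

which tends to $0$ as $k\to\infty$. Thus $P^t_\infty(X_i)=0$ for every $i$, and so $P^t(X)=0$. $\square$

## 5 Packing Measure

Theorem 4.1 does not depend on this section. Here we show that Lemma 4.2 is optimal, which gives a formula for packing measure in the style of Ville's martingale description of null sets [13]. The upper bound on $P^s(X)$ below is a cylinder version of one half of the Taylor–Tricot density theorem [11]. We include its proof.

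**Theorem 5.1.** *Let $s\in[0,\infty)$ and $X\subseteq\mathbf C$. Then $P^s(X)$ is the infimum of $d(\lambda)$ over all $s$-gales $d$ such that*

$$\liminf_{n\to\infty}d(S[0..n-1])\ge1\quad\text{for all }S\in X. \tag{5.1}$$

*Proof.* By Lemma 4.2, the infimum is at most $P^s(X)$. For the converse, let $d$ be an $s$-gale satisfying (5.1).

We first verify the Kraft inequality of [7]: every prefix set $A$ satisfies

$$\sum_{w\in A}2^{-s|w|}d(w)\le d(\lambda). \tag{5.2}$$

We may assume that $A$ is finite, with all lengths at most $n$. The term for $w$ equals the sum of $2^{-sn}d(v)$ over the extensions $v$ of $w$ of length $n$. Distinct members of $A$ have no common extension, and the sum over all $v$ of length $n$ is $d(\lambda)$. This proves (5.2).

Now fix $\theta\in(0,1)$. Let $Y_i$ be the set of $S\in X$ for which $i$ is the least natural number with $d(S[0..n-1])\ge\theta$ for all $n\ge i$. These sets partition $X$. If $S\in Y_i$ and $i\le m$, then $i$ can be read from $S[0..m-1]$: it is the least $j$ such that $d(S[0..n-1])\ge\theta$ whenever $j\le n\le m$.

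Take any $A_i\in\mathcal B_m(Y_i)$ for $0\le i\le m$. By the preceding observation, strings from different $A_i$ differ within their first $m$ bits. The $A_i$ are therefore disjoint, and their union is a prefix set on which $d\ge\theta$. So (5.2) gives $\theta\sum_{i\le m}\|A_i\|_s\le d(\lambda)$. Taking suprema, we obtain

$$\sum_{i=0}^m P^s_\infty(Y_i)\le\sum_{i=0}^m P^s_m(Y_i)\le \frac{d(\lambda)}{\theta}.$$

Letting $m\to\infty$ and then $\theta\to1$ shows that $P^s(X)\le d(\lambda)$. $\square$

It follows that the two sets whose infima are compared in (1.1) are equal.

**Corollary 5.2.** *Every $X\subseteq\mathbf C$ satisfies $\mathcal G^{\mathrm{str}}(X)=\{s\ge0\mid P^s(X)=0\}$.*

*Proof.* If an $s$-gale $d$ succeeds strongly on $X$, then $\epsilon d$ satisfies (5.1) for every $\epsilon>0$. Hence $P^s(X)=0$.

If $P^s(X)=0$, apply Lemma 4.2 with $c=2^{-j}$ to obtain an $s$-gale $d_j$ for each $j\in\mathbb N$. Since $d_j(w)\le2^{s|w|}d_j(\lambda)$, the sum $d=\sum_j d_j$ is finite and is an $s$-gale. For $S\in X$ and $m\in\mathbb N$, each of $d_0,\dots,d_{m-1}$ is at least $1$ on all sufficiently long prefixes of $S$. Thus $d(S[0..n-1])\to\infty$. $\square$
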